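# Neither two nor nine quarters: The average cost of selecting minimum, median and maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median of $n$ elements takes $\frac32n+o(n)$ comparisons on average, and so does finding both the minimum and the maximum. For all three together, Cunto and Munro proved a lower bound of $2n-o(n)$ and an upper bound of $\frac94n+o(n)$, and left the gap open.

We show that neither bound is tight: the optimal average cost lies between $\frac{29}{14}n-o(n)$ and $2.247n+o(n)$. Our algorithm brackets the median with two pivots, but delays their use and chooses between them according to the likely rank of each element. The lower bound holds for all comparison algorithms. It assigns a cost to the interval in which an element lies and verifies this ansatz against an integral inequality.

## 1 Introduction

The *max-min-median problem* asks for the smallest, the largest and the $\lceil n/2\rceil$th smallest of $n$ distinct elements. Let $C_n$ be the least expected number of comparisons that solves it on a uniformly random permutation. Since an algorithm can shuffle its input, $C_n$ is also the optimal expected cost of a zero-error randomized algorithm on its worst input.

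For every proper subset of the three targets, the leading term is known. One extreme costs $n$. Both extremes cost $\frac32n$ [9], as does the median [1, 2]. The median and one extreme cost $\frac74n$ [1]. For all three, Cunto and Munro [1] proved
$$2n-o(n)\;\le\;C_n\;\le\;\tfrac94n+o(n).$$
We know of no improvement to either side since their work first appeared in 1984.

The upper bound looks hard to beat. Compare every element with a pivot slightly above the median. The larger elements then need one more comparison each to find the maximum. Among the smaller ones we need the minimum and the few largest, at $\frac32$ comparisons each. The total is $1+\frac12+\frac34=\frac94$ per element.

We prove (Thms. 4.3 and 5.2) that
$$\tfrac{29}{14}\,n-O(n^{5/6})\;\le\;C_n\;\le\;2.247\,n+o(n),\qquad \tfrac{29}{14}=2.0714\ldots$$
So the natural algorithm is not optimal, and the lower bound $2n$ is not attainable. We do not determine the exact leading term.

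**Overview and Method.** Our choice of pivot by rank and the form of our ansatz have counterparts in the Sesquickselect paper of Martínez, Nebel and Wild [6]. Their algorithm lets the relative rank of the target decide which of two sampled pivots to use, and they show the value of postponing a split that may prove useless. They analyze it by guessing the cost as a function of the relative rank and checking the guess against an integral equation.

We work with single elements instead of whole subarrays. For the upper bound, we first compare elements with each other, and only then choose a pivot for each according to what is known about its rank. For the lower bound, every element has its own subproblem: the interval between the closest elements it has been compared with. We guess a cost that depends on the position of the median in this interval. Since the algorithm is now arbitrary, the integral equation becomes an inequality for every pair of intervals.

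**Outline.** §2 fixes the model, and §3 reduces the upper bound to a game with idealized pivots. §4 gives our strategy for that game. §5 presents the lower bound, and §6 concludes. The appendix lists the notation and contains the longer proofs.

### 1.1 Previous Work

Floyd and Rivest [2] introduced selection with two sampled pivots that enclose the target. Their method finds the $m$th smallest element with $n+\min\{m,n-m\}+o(n)$ expected comparisons; Kiwiel [4] gave a complete analysis. Choosing the pivot from a small sample according to the sought rank was studied in [7] and extended to two pivots in [6].

Cunto and Munro [1] proved the matching lower bound by counting comparisons that straddle the target; see also [5, §5.3.3]. Pohl determined the cost of finding both extremes in the worst case [8] and on average [9]. Two of the three terms in our ansatz restate these arguments for intervals. The third term couples them and gives the improvement.

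For many target ranks, Kaligosi, Mehlhorn, Munro and Sanders [3] come within $O(n)$ expected comparisons of the information-theoretic bound. For three ranks, that error is as large as the cost itself. Our device of comparing corresponding elements in two copies of the same structure goes back to the mass production of Schönhage, Paterson and Pippenger [10].

## 2 Preliminaries

We take the input to be $n$ independent values, uniform on $(-1,1)$. Their order is a uniformly random permutation, and their median is close to $0$. Two elements are *neighbors* if they have been compared directly. We may assume that no comparison is repeated. The length of an interval $I$ is $|I|$.

We use one standard fact about certificates [5, §5.3.3]. When a correct algorithm stops, every element except the minimum has a smaller neighbor, and every element except the maximum has a larger one. Moreover, every element is comparable to the median $M$ by transitivity. So each $x>M$ has a neighbor in $[M,x)$, and each $x<M$ has one in $(x,M]$.

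## 3 Selection with Two Idealized Pivots

The *labeling game* is played on $K$ random elements and two pivots $P_1<P_2$, both infinitesimally close to $0$. A strategy makes comparisons and labels every element. It may label $x$ *high* once the outcomes imply $x>P_1$, and *low* once they imply $x<P_2$. Thus the label is the sign of $x$.

Let $x$ be high. An *inner cover* of $x$ is a smaller neighbor that is high or equal to $P_2$. An *outer cover* is a larger high neighbor. For low elements, reverse the order and use $P_1$. Both pivots reveal the sign, but each provides a cover for only one outcome.

At the end, each element is *charged* $0$, $1$ or $\frac32$ if it lacks none, one or both kinds of cover, respectively. The *cost* of the strategy is the number of comparisons plus the charges.

**Lemma 3.1 (Idealized pivots).** *If the labeling game has strategies of expected cost at most $cK+o(K)$, then $C_n\le cn+o(n)$.*

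The proof follows Floyd and Rivest and is given in Appendix B. Comparing every element with $P_2$ gives $c=\frac94$.

## 4 Postponing the Pivots

Our strategy works in rounds on *families* of independent, identically distributed elements or pairs. Most rounds combine the members of a family two at a time. A member left without a partner is labeled directly at cost $O(1)$. There will be $O(\log K)$ rounds, so these members cost $O(\log K)$ in total, and we omit them below.

Each family is processed using only its own comparisons. We may therefore add expected costs even if different families are dependent.

### 4.1 Leaning Elements

An unlabeled element *leans low with error $\varepsilon$* if it has a larger high neighbor and is itself high with probability $\varepsilon$. If it turns out to be high, it already has an outer cover.

**Lemma 4.1 (Leaning elements).** *A family leaning low with error $\varepsilon$ can be labeled at expected cost at most $\frac52-\frac32\varepsilon$ per element. It can also be labeled at expected cost at most*
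$$g(\varepsilon)=\tfrac32+\tfrac32\varepsilon-\tfrac12\varepsilon^2$$
*per element.*

**Proof.** For the first bound, compare each element with $P_2$. It is charged $0$ if high and at most $\frac32$ if low.

For the second bound, compare two members, say $x<y$, and then compare $y$ with $P_1$.

- With probability $(1-\varepsilon)^2$, both are low. Then $y$ has both covers and $x$ has an inner cover, so the charge is at most $1$.
- Otherwise $y$ is high. It lacks an inner cover only if $x$ is low, an event of overall probability $2\varepsilon(1-\varepsilon)$. The element $x$ joins a new family that leans low with error $\varepsilon'=\varepsilon/(2-\varepsilon)$.

The new family is at most half as large. By induction and $g(\varepsilon')\le\frac32(1+\varepsilon')$, the two elements cost at most
$$2+(1-\varepsilon)^2+2\varepsilon(1-\varepsilon)+\varepsilon(2-\varepsilon)\cdot\tfrac32(1+\varepsilon')=3+3\varepsilon-\varepsilon^2=2g(\varepsilon).\qquad\square$$

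### 4.2 Pairs

A *pair* consists of two unlabeled neighbors, its *bottom* and its *top*. It has *type* $(p_0:p_1:p_2)$ if it contains $i$ high elements with probability proportional to $p_i$.

Let $R(p_0:p_1:p_2)$ be the infimum of the expected costs per pair attainable for all families of this type, excluding comparisons already made. Reversing the order shows that $R(p_0:p_1:p_2)=R(p_2:p_1:p_0)$.

**Lemma 4.2 (Pairs).** *Let $p_0+p_1+p_2=1$ and $\varepsilon=p_2/(1-p_0)$. Then*
$$R(p_0:p_1:p_2)\le 2+p_0+(1-p_0)\,g(\varepsilon),\tag{1}$$
$$2R(p_0:p_1:p_2)\le 3+2p_0(1-p_0)+(1-p_0)^2\cdot 2g(\varepsilon)+p_0(2-p_0)\,R(p_0:2p_1:2p_2).\tag{2}$$

**Proof.** For (1), compare the top with $P_2$. If it is low, both elements are low, and each is charged at most $1$. Otherwise the top is charged at most $1$, and the bottom leans low with error $\varepsilon$.

For (2), compare the tops of two pairs. Name the pairs $a<b$ and $e<d$ so that $b<d$, and compare $b$ with $P_2$.

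- With probability $(1-p_0)^2$, both tops are high. Then $b$ has both covers and $d$ is charged at most $1$. The elements $a$ and $e$ join two separate families that lean low. Their errors have mean $\varepsilon$, so by concavity of $g$ they cost at most $2g(\varepsilon)$ together.
- With probability $p_0(2-p_0)$, the element $b$ is low. Then $a$ is low and is charged at most $1$. The element $b$ has the outer cover $a$. It lacks an inner cover only if $d$ is high, an event of overall probability $2p_0(1-p_0)$. The pair $e<d$ joins a new family of type $(p_0^2:2p_0p_1:2p_0p_2)$.

Adding the two comparisons gives (2). $\square$

### 4.3 The Strategy

**Theorem 4.3 (Upper bound).** $C_n\le 2.247\,n+o(n)$.

**Proof.** Pair up all elements, which gives type $(1:2:1)$. Apply the rule behind (2) four times, each time reversing the order for the family of pairs that remains. The successive types are
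$$(1:2:1),\quad(2:4:1),\quad(1:4:1),\quad(2:8:1),\quad(1:8:1).$$
Finish the last family with the rule behind (1).

In the first round we treat $a$ and $e$ differently. Given that both tops are high, the two bottoms are independently high with probability $\frac13$. If exactly one bottom is high, its top is the smaller of the two tops with probability $\frac13$. Hence the errors of $a$ and $e$ are
$$\tfrac19+\tfrac49\cdot\tfrac13=\tfrac7{27}\qquad\text{and}\qquad\tfrac19+\tfrac49\cdot\tfrac23=\tfrac{11}{27}.$$
We use the second method of Lemma 4.1 for $a$ and the first for $e$. In this round, the term $2g(\varepsilon)$ in (2) is therefore replaced by
$$g(\tfrac7{27})+\tfrac{17}9<3.7442.$$

With $g(\frac15)=\frac{89}{50}$ and $g(\frac19)=\frac{269}{162}$, we evaluate the rounds from last to first, always rounding up.

| Type | Bound on the cost per pair | At most |
|---|---|---|
| $(1:8:1)$ | $2+\frac1{10}+\frac9{10}\cdot\frac{269}{162}$ | $3.595$ |
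| $(2:8:1)$ | $\frac12\bigl(3+\frac{36+269+40\cdot3.595}{121}\bigr)$ | $3.355$ |
| $(1:4:1)$ | $\frac12\bigl(3+\frac{10+89+11\cdot3.355}{36}\bigr)$ | $3.388$ |
| $(2:4:1)$ | $\frac12\bigl(3+\frac{20+89+24\cdot3.388}{49}\bigr)$ | $3.442$ |
| initial pairs | $\frac12\bigl(3+\frac{6+9\cdot3.7442+7\cdot3.442}{16}\bigr)$ | $3.494$ |

Forming the pairs costs one more comparison per pair. The expected cost per element is thus at most $(1+3.494)/2=2.247$, up to $O(\log K/K)$. Now apply Lemma 3.1. $\square$

**Discussion.** A comparison with a pivot yields at most one cover. A comparison between two elements of the same sign can yield two. Our strategy seeks such comparisons before the signs are certain, and then lets one pivot comparison label two elements. The choice of pivot matters: using the second method of Lemma 4.1 for $e$ as well would push our bound above $\frac94$.

## 5 An Integral Inequality for All Algorithms

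Fix any algorithm. At any time, let $I_x$ be the closed interval from the largest smaller neighbor of $x$ to its smallest larger neighbor. A missing neighbor is replaced by $-1$ or $1$. These intervals are defined by the true values, so the algorithm need not know them.

Suppose the algorithm is about to compare $x$ and $y$. Condition on the outcomes so far and on the values of all other elements. Then $x$ and $y$ are independent and uniform on $I_x$ and $I_y$. The comparison cuts $I_x$ at $y$ if $y\in I_x$, and it cuts $I_y$ at $x$ if $x\in I_y$.

We now guess the remaining cost $f(I)$ of an element with interval $I$, pretending for the moment that the median is $0$. Put
$$w(u)=\tfrac67\,u(1-u)$$
and $f(I)=W(I)/|I|$, where $W$ is as follows.

| Interval $I$ | $W(I)$ |
|---|---|
| contains none of $-1,0,1$ | $0$ |
| contains $-1$ or $1$, but not $0$ | $\lvert I\rvert$ |
| $[-l,r]$ with $0\le l,r<1$ | $l+r+\min\{l,r\}$ |
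| $[-1,u]$ or $[-u,1]$ with $0\le u<1$ | $\frac32+2u+w(u)$ |
| $[-1,1]$ | $\frac{29}7$ |

In the third row, $f(I)=1+\min\{\alpha,1-\alpha\}$, where $\alpha$ is the relative position of the median in $I$. This is the Floyd–Rivest cost.

For $t$ in the interior of $I$, let
$$d_I(t)=W(I)-W(I\cap[-1,t])-W(I\cap[t,1]).$$
If $x$ is uniform on $I$, then cutting at $t$ lowers $f$ by $d_I(t)/|I|$ in expectation. The next lemma therefore says that one comparison lowers the total guessed cost by at most $1$.

**Lemma 5.1 (Integral inequality).** *For all closed intervals $I,J\subseteq[-1,1]$ of positive length,*
$$\int_{I\cap J}\bigl(d_I(t)+d_J(t)\bigr)\,dt\;\le\;|I|\,|J|.\tag{3}$$
*Moreover, $d_I(t)\le|I|$ for every interior point $t\ne0$ of $I$.*

The proof is in Appendix C. Every element starts with $f([-1,1])=\frac{29}{14}$. At the end, only three intervals can still contain $-1$ or $1$, or have the median in their interior. This leads to the following bound.

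**Theorem 5.2 (Lower bound).** $C_n\ge\frac{29}{14}\,n-O(n^{5/6})$.

The true median is not exactly $0$, and $f$ jumps when an endpoint crosses $0$. Appendix D deals with this and completes the proof.

**Discussion.** With $w=0$ and $W([-1,1])=4$, the same proof recovers the bound $2n$. For that ansatz, (3) is tight when two untouched elements are compared. Such a comparison, however, creates intervals like $[-1,u]$, and comparing these leaves slack in (3). The term $w(u)$ collects that slack in advance.

## 6 Conclusion

For the median alone, it is optimal to leading order to classify elements one at a time against two sampled pivots. Once both extremes are required as well, the natural scheme of classifying first can be beaten by comparing unclassified elements with each other. At the same time, the lower bounds for the median and for the extremes interfere, so the cost exceeds $2n$ by a linear term.

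### 6.1 Future Work

- Does $C_n/n$ converge, and to what value? We have not optimized either of our constants.
- Our lower bound conditions on the values of all neighbors, which gives the algorithm information it does not have. How much is gained by an ansatz for pairs or larger components?
- Does postponing the pivots also help for other sets of ranks, such as the three quartiles?

## Appendix

### A Index of Notation

| Symbol | Meaning |
|---|---|
| $C_n$ | optimal average cost of the max-min-median problem |
| $P_1,P_2$ | lower and upper pivot |
| $K$ | number of elements in the labeling game |
| $g(\varepsilon)$, $R(p_0:p_1:p_2)$ | costs of a leaning element and of a pair |
| $I_x$ | interval between the closest neighbors of $x$ |
| $f$, $W$, $w$ | the ansatz, its multiple by the length, and its correction term |
| $d_I(t)$ | drop in $W$ when $I$ is cut at $t$ |

### B Proof of the Reduction to Idealized Pivots

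**Proof of Lemma 3.1.** Sort a sample of $s=\lceil n^{2/3}\rceil$ elements. Let $P_1,P_2$ have sample ranks $s/2\mp\sqrt s\ln n$, rounded. By Hoeffding's inequality, there is a $\delta=O(n^{-1/3}\log n)$ such that, with probability $1-O(n^{-2})$, the pivots lie in $[-\delta,\delta]$ and enclose the median. Whenever the procedure below finds that they do not enclose it, we sort the input. The exceptional event contributes $o(n)$ to the expected cost.

*Labeling.* Split the other elements into groups of size $K=\lceil\ln n\rceil$, and run the strategy on each group with the real pivots. If the outcomes contradict the idealization, label each element of that group by comparing it with $P_1$. Treat an incomplete last group the same way. In all cases, high elements exceed $P_1$ and low elements are below $P_2$.

A group with no element in $[-\delta,\delta]$ behaves exactly as in the game. A group has such an element with probability $O(K\delta)$, and it always costs $O(K^2)$. So comparisons and charges total at most $cn+o(n)$ in expectation.

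*Completing the covers.* Compare in pairs the high elements that lack both covers. Then run a balanced tournament for the minimum among those lacking an inner cover, and one for the maximum among those lacking an outer cover. Treat the low elements symmetrically. The charges pay for all but $O(1)$ of these comparisons. The two outer winners and the extremes of the sample determine the minimum and the maximum.

*Finding the median.* Only one high element still lacks an inner cover. Compare it with $P_2$. Whenever a high element is found to be below $P_2$, compare with $P_2$ all elements of which it is an inner cover. This finds every high element below $P_2$, because a chain of inner covers from such an element cannot end at $P_2$. In the same way, find the low elements above $P_1$.

Before this search, each non-sample element has $O(\log n)$ neighbors. In expectation, $O(\delta n)$ elements lie between the pivots. Finding and sorting them therefore takes $O(\delta n\log n)=o(n)$ expected comparisons. We now know how many elements are below $P_1$, and hence the median. $\square$

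### C Proof of the Integral Inequality

**Proof of Lemma 5.1.** It suffices to prove (3). The pointwise bound then follows by shrinking $J$ to $t$, since $d_J=0$ for small $J$ and $d_I$ is continuous at $t$.

The *pieces* of $I$ are its positive and negative parts. We view each as a subinterval of $[0,1]$ by taking absolute values. Let $m_I=\min\{l,r\}$ if $I=[-l,r]$ contains $0$, and $m_I=0$ otherwise. Then $W(I)$ is the sum of three terms:

- for each piece, its length times $0$, $1$ or $\frac32$, if it touches none, one or both of the points $0$ and $1$;
- the straddle term $m_I$;
- a bonus, which is $w(u)$ for $[-1,u]$ and $[-u,1]$, is $\frac17$ for $[-1,1]$, and is $0$ otherwise.

We split $|I||J|$ into the products $|P||Q|$ over the pieces $P$ of $I$ and $Q$ of $J$.

**Pieces on the same side.** Cutting a piece $P$ at $s$ lowers the first term by
$$c_P(s)=\begin{cases}p-s,&P=[0,p],\ p<1,\\ s-1+p,&P=[1-p,1],\ p<1,\\ \frac12,&P=[0,1],\\ 0,&\text{otherwise.}\end{cases}$$
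Put
$$\sigma(P,Q)=|P||Q|-\int_{P\cap Q}(c_P+c_Q)\,ds.$$
We claim that $\sigma\ge0$. If one piece touches neither point, this follows from $c_P\le|P|$ and $c_Q\le|Q|$. If both touch only $0$, or both touch only $1$, then $\sigma=0$. If one touches only $0$ and the other only $1$, the integral is $|P\cap Q|^2$. Finally, with $q=|Q|$,
$$\sigma([0,1],Q)=\begin{cases}q(1-q)/2,&\text{if $Q$ touches $0$ or $1$,}\\ q/2,&\text{otherwise.}\end{cases}\tag{4}$$

**Pieces on opposite sides.** Cutting $I$ at $t$ lowers $m_I$ by $(m_I-|t|)_+$, where $z_+=\max\{z,0\}$. Put
$$\chi(P,Q)=|P||Q|-\int_Q(m_I-s)_+\,ds-\int_P(m_J-s)_+\,ds.$$
The two integrals are areas of subsets of $P\times Q$ on opposite sides of the diagonal. Hence $\chi\ge0$.

Let $S$ be the sum of all terms $\sigma$ and $\chi$. This is the slack in (3) if we ignore the bonus. Let $B_I$ be the integral over $I\cap J$ of the drop in the bonus of $I$, and define $B_J$ likewise. It remains to show that $B_I+B_J\le S$.

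**The bonus.** For $I=[-1,u]$, the bonus drops by $w(u)$ at $t<0$ and by $w(u)-w(t)$ at $0<t<u$. Its integral over all of $I$ is
$$h(u)=(1+u)w(u)-\int_0^uw(s)\,ds=u(1-u)-\tfrac17u(1-2u)^2\;\le\;\tfrac12(1-u^2).\tag{5}$$
For $I=[-1,1]$, it drops by $\frac17-w(|t|)$. If neither interval has a bonus, we are done. Up to reflection and exchange of $I$ and $J$, five cases remain.

*Case 1: $I=[-1,1]$.* Let $Q$ be a piece of $J$ of length $q$. If $Q$ touches $0$ or $1$, it contributes $q(1-q)(1-2q)/7$ to $B_I$. Otherwise it contributes at most $q/7$. By (4), the terms $\sigma$ pay for $B_I$.

If $J=[-1,1]$, then $B_J=0$. If $J$ is $[-1,u]$ or $[-u,1]$, then $B_J=h(u)$. By (5), this is paid for by $\chi([0,1],[0,1])=\frac12(1-u^2)$.

In the other four cases, $I=[-1,u]$ with $0\le u<1$.

*Case 2: $J=[-v,1]$ with $0\le v<1$.* Here $B_I\le h(u)$ and $B_J\le h(v)$. By (5), their sum is at most $\chi([0,1],[0,1])=1-\frac12u^2-\frac12v^2$.

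*Case 3: $J=[-1,v]$ with $u\le v<1$.* The terms $\sigma$ vanish, and
$$S=u+v-\tfrac12(u+v)^2,\qquad B_I+B_J=2h(u)+(1+u)\bigl(w(v)-w(u)\bigr).$$
With $\xi=1-2u$ and $\Delta=v-u\ge0$, this gives
$$14\,(S-B_I-B_J)=4u\,\xi^2+2(1-6u)\,\xi\Delta+(5+12u)\,\Delta^2.$$
For $u\le\frac16$, every term is nonnegative. For $u>\frac16$, the quadratic form is nonnegative because $(6u-1)^2\le4u(5+12u)$.

*Case 4: $0\notin J$.* Now $J$ has a single piece $Q$, and $B_I\le w(u)|Q|$.

- If $J$ is positive, then $\chi([0,1],Q)\ge(1-u)|Q|\ge w(u)|Q|$.
- If $J$ is negative and $-1\notin J$, then $\sigma([0,1],Q)=\frac12|Q|\ge w(u)|Q|$.
- If $-1\in J$, then $\chi([0,u],Q)=\int_Q\min\{s,u\}\,ds\ge(u-\frac12u^2)|Q|\ge w(u)|Q|$.

*Case 5: $J=[-l,r]$ with $0\le l,r<1$.* Let $\mu=\min\{l,r\}$ and
$$k(s)=\begin{cases}1-(u-s)-\bigl(w(u)-w(s)\bigr),&s<u,\\ 1,&s\ge u.\end{cases}$$
The function $k$ is continuous and nonnegative, and $k'\le2$ on $(0,u)$. Collecting terms, $S-B_I$ equals
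$$N(l,r)=\tfrac12l(1-l)-l\,w(u)+\int_\mu^l\min\{s,u\}\,ds-\tfrac12\mu^2+\int_0^rk(s)\,ds.$$
We show that $N\ge0$ on $[0,1]^2$.

For $r\ge l$, the function $N$ is nondecreasing in $r$, so we may assume $r\le l$. There it is concave in $l$, since its derivative $\frac12-l-w(u)+\min\{l,u\}$ is nonincreasing. It thus suffices to consider $l=r$ and $l=1$. Along these two edges, the derivatives with respect to $r$ are
$$\tfrac12-2r-w(u)+k(r)\qquad\text{and}\qquad k(r)-r-\min\{r,u\}.$$
Both are nonincreasing, so only the corners remain:
$$N(0,0)=0,\qquad N(1,0)=u-\tfrac12u^2-w(u)\ge0,\qquad N(1,1)=\tfrac12(1-u^2)-h(u)\ge0.\qquad\square$$

### D Proof of the Lower Bound

**Proof of Theorem 5.2.** Let $m=\lceil n/2\rceil$, $\delta=n^{-1/3}$ and $\eta=n^{-1/6}$. Call an interval *long* if its length is at least $\eta$. Let $T\le n^2$ be the number of comparisons made by a correct deterministic algorithm.

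**Moving the center.** For $z\in(-1,1)$, define $f_z(I)$ as follows. If $z\in I$, it is the value of $f$ on the convex hull of $I\cup\{0\}$. If $z\notin I$, it is $1$ when $I$ contains $-1$ or $1$, and $0$ otherwise. We always have $0\le f_z\le3$.

Suppose that $|z|\le\delta$. Let $\tau$ fix $-1$ and $1$, map $z$ to $0$, and be linear on either side of $z$. It moves points by $O(\delta)$ and has slopes $1\pm O(\delta)$. The values $f_z(I)$ and $f(\tau I)$ come from the same row of the table in §5, so they differ by $O(\min\{1,\delta/|I|\})$.

Let $x$ be uniform on $I$. Then $\tau x$ is within total variation distance $O(\delta)$ of uniform on $\tau I$. After a cut, the part $I'$ containing $x$ satisfies $\mathbb E[1/|I'|]\le2/|I|$. So Lemma 5.1 yields:

- (i) Comparing independent uniform elements of two long intervals lowers the sum of their $f_z$-values by at most $1+O(\delta/\eta)$ in expectation.
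- (ii) Cutting the long interval of one uniform element at a fixed $t\ne z$ lowers its $f_z$-value by at most $1+O(\delta/\eta)$ in expectation.

**The potential.** Let $\theta_x$ be the midpoint between the $(m-1)$th and $m$th smallest of the elements *other than* $x$. It does not change during the run. The potential of $x$ is $f_{\theta_x}(I_x)$, which starts at $\frac{29}{14}$.

If $x$ is above the median $M$, then $\theta_x<M$. If $x$ is below it, then $\theta_x>M$. By the certificate property in §2, at most three elements end with nonzero potential.

We count a drop in the potential of $x$, whether positive or negative, only if $I_x$ is long before the comparison. Let $D$ be the sum of all counted drops. An element with a short interval and nonzero potential lies within $\eta$ of $-1$, $1$ or $\theta_x$.

By Hoeffding's inequality, the elements of ranks $m-2,\dots,m+2$ all lie in $[-\delta,\delta]$, except with probability $e^{-\Omega(n^{1/3})}$. Hence only $O(\eta n)$ elements, in expectation, still have potential when we stop counting for them. Therefore
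$$\mathbb E[D]\ge\tfrac{29}{14}\,n-O(\eta n).\tag{6}$$

**One comparison.** Suppose that $x$ and $y$ are compared next. Condition on the outcomes so far and on the other $n-2$ values. This fixes $I_x$ and $I_y$. Let $z_1<z_2<z_3$ have ranks $m-2,m-1,m$ among those values. We may assume that they lie in $[-\delta,\delta]$, since the opposite event contributes $o(1)$ over all steps.

If neither interval is long, nothing is counted. If only $I_x$ is long, condition on $y$ as well. Then $\theta_x\in[z_1,z_3]$ is fixed and differs from $y$, so (ii) applies. The case where only $I_y$ is long is symmetric.

Now let both intervals be long. With probability $1-O(\delta/\eta)$, neither $x$ nor $y$ lies in $[z_1,z_3]$. Then $\theta_x$ lies between $z_2$ and $y$, and no element separates it from $z_2$.

If $y\notin I_x$, the interval $I_x$ does not change. If $y\in I_x$, then $I_x$ and both of its closed parts contain $y$. Each of these three intervals therefore contains $\theta_x$ exactly when it contains $z_2$. In both cases, the drop in the potential of $x$ equals the drop in $f_{z_2}(I_x)$. The same holds for $y$, so (i) applies with $z=z_2$.

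Each comparison thus contributes at most $1+O(\delta/\eta)$ to $D$ in expectation, and
$$\mathbb E[D]\le\bigl(1+O(n^{-1/6})\bigr)\,\mathbb E[T]+o(1).$$
Together with (6), this proves the theorem. $\square$
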